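\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}

\title{A Short Proof of the Uniform Bound of the Highest Energy
for the 3D Incompressible Elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study small solutions of the 3D incompressible Hookean elastodynamics
with data in $H^k_\Lambda$. Sideris and Thomases constructed global
solutions, allowing the highest generalized energy $E_k(t)$ to grow, and
Lei and Wang proved that it stays bounded when $k\geq 9$. We give a short
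proof of the theorem of Lei and Wang, valid for $k\geq 6$. It has two
ingredients. One is the basic decay rate $t^{-1}$. The other is an
explicit quadratic correction of the differentiated unknowns, which removes
every quadratic term except the pressure gradient by the product rule.
No ghost weight, weighted energy or improved decay of special components
is needed.
\end{abstract}

\section{Introduction}

The subject of this article is the long time behavior of the generalized
energy of small solutions to the 3D incompressible elastodynamics. Global
solutions with data in $H^k_\Lambda$ (see Section 2 for the notation) were
constructed by Sideris and Thomases \cite{ST05,ST06,ST07}, with a bound for
the highest energy $E_k(t)$ that grows in time. The same loss occurs for
compressible elastic waves \cite{Agemi,Sideris} and for 2D quasilinear waves
\cite{Alinhac01}, and Alinhac \cite{Alinhac10} raised the question whether
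such growth really takes place. Lei and Wang \cite{LW} showed that for the
3D incompressible elastodynamics it does not.

We give a short proof of their main theorem \cite[Theorem 1.1]{LW}, which
concerns the Hookean law. It is stated there for $k\geq9$.

\begin{theorem}\label{Main}
Let $k\geq 6$. There are positive constants $M$ and $\epsilon_0$, depending
only on $k$, with the following property. Let $\epsilon\leq\epsilon_0$, and
let the initial data $(v(0),G(0))\in H^k_\Lambda$ satisfy the constraints
\eqref{Div}, \eqref{Curl} and $\|(v(0),G(0))\|_{H^k_\Lambda}<\epsilon$. Then
the system \eqref{System}--\eqref{Div} has a unique global solution
$(v,F)=(v,I+G)$ with $(v,G)\in H^k_\Gamma$, and
\[
E_k^{1/2}(t)\leq M\epsilon\qquad\text{for all }t\geq0.
\]
\end{theorem}

Let us recall where the difficulty lies. Solutions decay like $t^{-1}$, so
the direct energy estimate gives only $E_k'\lesssim\jt^{-1}E_k^{3/2}$. The
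proof in \cite{LW} improves on this by estimating the cubic terms one by
one. It uses a weighted $L^2$ norm, three different estimates with the rate
$t^{-3/2}$, a null decomposition of the nonlinearity, and the ghost weight of
\cite{Alinhac01}. Later proofs of uniform bounds also rest on space-time
estimates: Cai \cite{Cai} treats the 2D problem with the ghost weight, and
Cui and Hu \cite{CH} treat the 3D inhomogeneous problem with the
Keel--Smith--Sogge estimate.

In Lagrangian coordinates the equations are known to have a better
structure. Ebin \cite{Ebin} observed that the curl of the displacement solves
a wave equation with a cubic nonlinearity. From this he outlined, for rapidly
decreasing data, a uniform bound for a Lagrangian energy built on the Lorentz
vector fields. The Lagrangian structure also underlies the 2D global
existence theorem of Lei \cite{Lei} and the critical Besov theory of Zhang
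and Zhou \cite{ZZ}. The work closest to ours in method is that of X.~Wang
\cite{XWang}, who proved 2D global existence in Eulerian coordinates by a
normal form and a modified energy. For these techniques in general see
\cite{Shatah,HITW}.

Our proof stays in Eulerian coordinates and has two ingredients. The first
is the decay rate $t^{-1}$, which we derive by a short version of the local
energy decay argument of \cite{KS,ST06}; see also \cite{JKS}. The second is
a normal form that can be written down at every order. With $U=(v,G)$, we
replace $\Gamma^\alpha U$ by
\begin{equation}\label{IntroW}
W^\alpha=\Gamma^\alpha U+\sum_{\beta+\gamma=\alpha,\ |\beta|\geq1}
(\phi^\beta\cdot\nabla)\Gamma^\gamma U,
\qquad \phi^\beta=\Delta^{-1}\nabla\cdot\Gamma^\beta G .
\end{equation}
Up to quadratic errors, the space-time gradient of $\phi^\beta$ is
$\Gamma^\beta U$. Therefore, when the operator of the system falls on
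$\phi^\beta$, it produces the commutator terms in the equation for
$\Gamma^\alpha U$ with the opposite sign. For
$\widetilde E_k=\sum_{|\alpha|\le k}\|W^\alpha\|^2$ this leads to
\[
|\widetilde E_k'(t)|\lesssim\jt^{-10/9}E_k^2(t),
\]
and the theorem follows. The correction \eqref{IntroW} imitates
differentiation in Lagrangian variables and is a version of the good unknown
of Alinhac \cite{Alinhac89}. To estimate the pressure without losing a
derivative we use an observation of Lei, Sideris and Zhou \cite{LSZ}, whose
short proof is included. The only results quoted without proof are the local
theory in ordinary Sobolev spaces, Sobolev inequalities and Friedrichs'
commutator lemma.

Sections 2--4 contain the notation, the commuted equations and some calculus
inequalities. The quadratic terms are bounded in Section 5, and the decay is
proved in Section 6. The cancellation takes place in Section 7, and Section 8
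completes the proof. The appendix checks the routine fact that local
solutions keep their vector field regularity.

\section{Preliminaries}

The velocity $v$, the deformation gradient $F=I+G$ and the pressure $p$ of an
incompressible Hookean material satisfy
\begin{equation}\label{System}
\begin{cases}
\partial_tv+v\cdot\nabla v+\nabla p=\nabla\cdot(FF^T),\\
\partial_tF+v\cdot\nabla F=\nabla v\,F,
\end{cases}
\end{equation}
where $(\nabla v)_{ij}=\partial_jv_i$ and $(\nabla\cdot F)_i=\partial_jF_{ij}$,
together with the constraints
\begin{gather}
\nabla\cdot v=0,\qquad \nabla\cdot F^T=0,\label{Div}\\
\partial_jG_{il}-\partial_lG_{ij}
=G_{nl}\partial_nG_{ij}-G_{nj}\partial_nG_{il}.\label{Curl}
\end{gather}
Repeated indices are summed. Latin indices run from $1$ to $3$, the indices
$\mu,\nu$ run from $0$ to $3$, and $\partial_0=\partial_t$. Up to a function
of $t$, which we discard,
\begin{equation}\label{Pressure}
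p=\Delta^{-1}\partial_i\partial_l(G_{ij}G_{lj}-v_iv_l).
\end{equation}

We regard $U=(v,G)$ as four vector fields $U=(U_0,U_1,U_2,U_3)$, where $U_0=v$
and $U_j$ is the $j$-th column of $G$. Set
\[
D_\mu=\partial_\mu+U_\mu\cdot\nabla .
\]
For $W=(W_0,\dots,W_3)$ with values in $(\R^3)^4$, define
\[
LW=A^\mu D_\mu W=\big(D_0W_0-D_jW_j,\ (D_0W_i-D_iW_0)_{i=1,2,3}\big).
\]
Here $A^0=I$, and the $A^j$ are constant symmetric $12\times12$ matrices. Then
\eqref{System}--\eqref{Curl} read
\begin{equation}\label{Compact}
LU=-(\nabla p,0),\qquad D_\mu U_\nu=D_\nu U_\mu,\qquad \nabla\cdot U_\mu=0 .
\end{equation}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, $\|\cdot\|=\|\cdot\|_2$ and
$\jt=(1+t^2)^{1/2}$. Constants, including those implied by $\lesssim$, depend
only on $k$ unless otherwise indicated.

The vector fields and function spaces are those of \cite{LW}. Let
$\Omega=x\wedge\nabla$, $S_0=x\cdot\nabla$ and $S=t\partial_t+S_0$. Let $\wO_i$
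be the Lie derivative along $\Omega_i$, that is,
\[
\wO_ip=\Omega_ip,\qquad \wO_iv=\Omega_iv+V^iv,\qquad \wO_iG=\Omega_iG+[V^i,G],
\]
where $V^i=e_j\otimes e_l-e_l\otimes e_j$ for $(i,j,l)$ a cyclic permutation of
$(1,2,3)$. Put
\[
\Gamma=(\partial_t,\nabla,\wO,S),\qquad \Lambda=(\nabla,\wO,S_0).
\]
A word $\alpha$ of length $|\alpha|$ specifies an ordered product
$\Gamma^\alpha$ or $\Lambda^\alpha$. We abbreviate $U^\alpha=\Gamma^\alpha U$
and $p^\alpha=\Gamma^\alpha p$, and write $U^\alpha_\mu$ for the four
components of $U^\alpha$. The generalized energy and the norm of the data are
\[
E_k(t)=\sum_{|\alpha|\leq k}\|U^\alpha(t)\|^2,\qquad
\|U\|_{H^k_\Lambda}=\sum_{|\alpha|\leq k}\|\Lambda^\alpha U\|.
\]
Finally, $H^k_\Gamma(T)=\bigcap_{j=0}^kC^j([0,T);H^{k-j}_\Lambda)$ and
$H^k_\Gamma=H^k_\Gamma(\infty)$.

The following local statement is standard. A proof is given in the appendix.

\begin{lemma}\label{Local}
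Let $k\geq6$, and let $U(0)$ satisfy \eqref{Div}, \eqref{Curl} and
$\|U(0)\|_{H^k_\Lambda}\leq1$. Then \eqref{Compact} has a unique maximal
solution $U\in H^k_\Gamma(T^*)$. The energy $E_k$ is continuous on $[0,T^*)$
and is unbounded if $T^*<\infty$. Moreover,
$E_k^{1/2}(0)\leq C_0\|U(0)\|_{H^k_\Lambda}$ with $C_0=C_0(k)$.
\end{lemma}

From now on $U$ is this solution, and
\[
\E(t)=E_k^{1/2}(t),\qquad m(t)=\sum_{|\alpha|\leq k-2}\|U^\alpha(t)\|_\infty .
\]
Since $H^2(\R^3)\subset L^\infty(\R^3)$, we have $m\lesssim\E$.

\section{Commutation}

Given a word $\alpha$, the symbol $\sum$ without limits denotes the sum over the
$2^{|\alpha|}$ ways of splitting $\alpha$ into complementary subwords
$\beta,\gamma$. The symbol $\sum'$ omits the term with $\beta$ empty; this is
the sum in \eqref{IntroW}. For $|\alpha|\leq k$ we have
$\nabla\cdot U^\alpha_\mu=0$ and
\begin{align}
LU^\alpha+(\nabla p^\alpha,0)&=-N^\alpha,&
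N^\alpha&=\psum A^\mu(U^\beta_\mu\cdot\nabla)U^\gamma,\label{EqL}\\
\partial_\mu U^\alpha_\nu-\partial_\nu U^\alpha_\mu&=h^\alpha_{\mu\nu},&
h^\alpha_{\mu\nu}&=\sum\big(U^\beta_\nu\cdot\nabla U^\gamma_\mu
-U^\beta_\mu\cdot\nabla U^\gamma_\nu\big),\label{Eqh}
\end{align}
as well as
\begin{equation}\label{Eqp}
p^\alpha=\sum\Delta^{-1}\nabla\cdot
\big(U^\beta_j\cdot\nabla U^\gamma_j-U^\beta_0\cdot\nabla U^\gamma_0\big).
\end{equation}
A product $a\cdot\nabla b$ with $\nabla\cdot a=0$ is read as $\partial_i(a_ib)$
when $b$ is only in $L^2$.

These identities follow by induction on $|\alpha|$. Every term of
\eqref{System}--\eqref{Curl} is formed from tensors by $\partial_t$, $\nabla$,
products and contractions, so $\partial_\mu$ and $\wO$ act on it by the Leibniz
rule. For the scaling field one applies $S+1$ and uses
$(S+1)\partial_\mu=\partial_\mu S$. In \eqref{EqL} the term with $\beta$ empty
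is part of $LU^\alpha$. For \eqref{Eqp}, note that the operator in
\eqref{Pressure}, which maps matrices to scalars, is bounded on $L^2$ and
commutes with translations, rotations and dilations.

\section{Calculus Inequalities}

Let $K=(K_1,K_2,K_3)=\nabla\Delta^{-1}$. This is the convolution with
$x/(4\pi|x|^3)$. Its symbol is locally square integrable, so $K$ is defined on
every $H^s(\R^3)$. It commutes with derivatives, and $K_j\partial_j=I$.

\begin{lemma}
For $f,g\in L^2(\R^3)$ we have
\begin{gather}
\|\nabla Kf\|=\|f\|,\qquad
\|Kf\|_\infty\lesssim\|f\|^{2/3}\|f\|_\infty^{1/3},\label{K1}\\
\|g\,Kf\|\lesssim\big(\|f\|\|g\|\big)^{2/3}
\min\big\{\|f\|_\infty\|g\|,\ \|f\|\|g\|_\infty\big\}^{1/3}.\label{K2}
\end{gather}
\end{lemma}

\begin{proof}
The equality is Plancherel's theorem. Splitting the convolution at distance $R$
gives $|Kf|\lesssim R\|f\|_\infty+R^{-1/2}\|f\|$, and optimizing in $R$
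completes \eqref{K1}. This yields the first bound in \eqref{K2}. The second
follows from $\|Kf\|_6\lesssim\|f\|$ and
$\|g\|_3\leq\|g\|^{2/3}\|g\|_\infty^{1/3}$.
\end{proof}

The next inequality is well known; compare \cite{KS,Sideris}.

\begin{lemma}\label{Exterior}
For $W:\R^3\to(\R^3)^4$ and $|x|\geq1$,
\[
|x|\,|W(x)|\lesssim\sum_{j+|a|\leq2}\|\nabla^j\wO^aW\|.
\]
\end{lemma}

\begin{proof}
Let $r=|x|$. The embedding $H^2\subset L^\infty$ on $[r,r+1]\times\mathbb S^2$,
with the product metric, has a constant independent of $r$. Hence
\[
|W(x)|^2\lesssim\sum_{j+|a|\leq2}\int_r^{r+1}\!\!\int_{\mathbb S^2}
|\partial_s^j\Omega^aW(s\omega)|^2\,d\omega\,ds
\lesssim r^{-2}\sum_{j+|a|\leq2}\|\nabla^j\Omega^aW\|^2 .
\]
It remains to note that $\wO_i-\Omega_i$ is a constant matrix.
\end{proof}

\begin{lemma}\label{EnergyId}
Let $T<T^*$. If $W$ and $LW$ belong to $L^\infty([0,T];L^2)$, then
$W\in C([0,T];L^2)$, the function $\|W\|^2$ is absolutely continuous, and
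\[
\frac{d}{dt}\|W\|^2=2\int LW\cdot W\,dx .
\]
\end{lemma}

\begin{proof}
If $W\in L^\infty H^1$, integrate by parts, using that the $A^\mu$ are symmetric
and $\nabla\cdot U_\mu=0$. In general, mollify $W$ in $x$. The coefficients of
$L$ are bounded and Lipschitz, so by Friedrichs' lemma \cite{Friedrichs} the
commutator of $L$ with the mollifier, applied to $W$, tends to zero in
$L^1L^2$. The mollified functions therefore converge in $C([0,T];L^2)$, and the
identity passes to the limit.
\end{proof}

\section{Bound for the Pressure and the Quadratic Terms}

Call a word \emph{short} if its length is at most $k-3$. Since $k\geq6$, of any
two words of total length at most $k+1$, one is short. In particular,
\begin{equation}\label{Product}
\big\||U^\beta||U^\gamma|\big\|\lesssim m\E\qquad
\text{if }\ |\beta|,|\gamma|\leq k,\quad |\beta|+|\gamma|\leq k+1 .
\end{equation}
Note that $\partial_iU^\gamma$ corresponds to a word of length $|\gamma|+1$.

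\begin{lemma}\label{Quadratic}
We have
\begin{align}
\|LU^\alpha\|+\|\nabla p^\alpha\|+\|Kh^\alpha\|&\lesssim m\E,
&&|\alpha|\leq k,\label{Q1}\\
\|A^\mu\partial_\mu U^\alpha\|+\|\Delta p^\alpha\|+\|h^\alpha\|&\lesssim m\E,
&&|\alpha|\leq k-1,\label{Q2}\\
\|LU^\alpha\|_\infty+\|Kh^\alpha\|_\infty&\lesssim m^{4/3}\E^{2/3},
&&|\alpha|\leq k-3.\label{Q3}
\end{align}
\end{lemma}

\begin{proof}
For divergence-free fields $a$ and $b$,
\begin{equation}\label{Swap}
a\cdot\nabla b=\partial_i(a_ib),\qquad
\nabla\cdot(a\cdot\nabla b)=\partial_i\partial_j(a_ib_j)
=\nabla\cdot(b\cdot\nabla a).
\end{equation}
The first identity, \eqref{K1} and \eqref{Product} bound $Kh^\alpha$. As in
\cite{LSZ}, the second identity lets us put the inner derivative in each term
of \eqref{Eqp} on the shorter word. Then \eqref{K1} and \eqref{Product} bound
$\nabla p^\alpha$. In $N^\alpha$ we have $|\gamma|\leq k-1$, so
$\|N^\alpha\|\lesssim m\E$ by \eqref{Product}. In view of \eqref{EqL}, this
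proves \eqref{Q1}.

Let $|\alpha|\leq k-1$. Then \eqref{Product} applies directly to $h^\alpha$ and
to $LU^\alpha-A^\mu\partial_\mu U^\alpha=A^\mu(U_\mu\cdot\nabla)U^\alpha$. It
also applies to $\Delta p^\alpha$, because
$\nabla\cdot(a\cdot\nabla b)=\partial_ja_i\,\partial_ib_j$. This proves
\eqref{Q2}.

If $|\alpha|\leq k-3$, then $N^\alpha$, $h^\alpha$ and $\Delta p^\alpha$ are
pointwise $O(m^2)$. By \eqref{K1} and \eqref{Q2}, both $Kh^\alpha$ and
$\nabla p^\alpha=K\Delta p^\alpha$ are pointwise
$O\big((m\E)^{2/3}m^{2/3}\big)$. Since $m\lesssim\E$, we obtain \eqref{Q3}.
\end{proof}

\section{Pointwise Decay}

\begin{lemma}\label{Decay}
There is $\delta=\delta(k)\in(0,1]$ such that $m(t)\lesssim\jt^{-1}\E(t)$
whenever $\E(t)\leq\delta$.
\end{lemma}

\begin{proof}
Since $m\lesssim\E$, we may assume $t\geq8$. Let $\chi=\chi_0(x/t)$, where
$\chi_0$ is smooth, equals $1$ for $|y|\leq1/4$ and vanishes for $|y|\geq1/2$.
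Then $S\chi=0$ and $|\partial_\mu\chi|\lesssim t^{-1}$.

Let $|\alpha|\leq k-1$ and $Y=\chi U^\alpha$. Integration by parts gives the
div-curl identity
\[
\|\nabla Y\|^2=\|\nabla Y_0\|^2+\|\partial_jY_j\|^2
+\sum_{i<j}\|\partial_iY_j-\partial_jY_i\|^2 .
\]
The first two terms on the right add up to $\|A^j\partial_jY\|^2$, and
$A^j\partial_jY=A^\mu\partial_\mu Y-\partial_tY$. Thus, by \eqref{Eqh} and
\eqref{Q2},
\[
\|\nabla Y\|\leq\|\partial_tY\|+C(t^{-1}+m)\E .
\]
On the other hand, $t\partial_tY=\chi SU^\alpha-x\cdot\nabla Y$, and
$|x|\leq t/2$ on the support of $Y$. So
$\|\partial_tY\|\leq t^{-1}\E+\frac12\|\nabla Y\|$, and therefore
\[
\|U^\alpha\|_{L^6(|x|\leq t/4)}\lesssim\|\nabla Y\|\lesssim(t^{-1}+m)\E,
\qquad|\alpha|\leq k-1 .
\]

Now let $|\alpha|\leq k-2$. For $|x|\leq t/8$, the embedding
$W^{1,6}\subset L^\infty$ on the unit ball centered at $x$ gives
$|U^\alpha(t,x)|\lesssim(t^{-1}+m)\E$. For $|x|\geq t/8$, Lemma \ref{Exterior}
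gives $|U^\alpha(t,x)|\lesssim t^{-1}\E$. Hence $m\leq Ct^{-1}\E+C\E m$, and the
last term is absorbed if $\delta$ is small.
\end{proof}

\section{Estimate for the Corrected Unknown}

For words of length at most $k$, define as in \eqref{IntroW}
\[
\phi^\beta=K_jU^\beta_j,\qquad
B^\alpha=\psum(\phi^\beta\cdot\nabla)U^\gamma,\qquad
W^\alpha=U^\alpha+B^\alpha .
\]

\begin{lemma}\label{Cubic}
Let $|\alpha|\leq k$. On any time interval where $\E\leq\delta$, we have
\begin{equation}\label{EqW}
LW^\alpha+(\nabla p^\alpha,0)=R^\alpha,
\end{equation}
with
\begin{equation}\label{BR}
\|B^\alpha\|\lesssim\jt^{-1/3}\E^2,\qquad \|R^\alpha\|\lesssim\jt^{-10/9}\E^3 .
\end{equation}
\end{lemma}

\begin{proof}
{\bf The cancellation.} By \eqref{Eqh} and $K_j\partial_j=I$,
\begin{equation}\label{dphi}
\partial_\mu\phi^\beta=K_j\big(\partial_jU^\beta_\mu+h^\beta_{\mu j}\big)
=U^\beta_\mu+K_jh^\beta_{\mu j}.
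\end{equation}
Hence
\[
D_\mu\phi^\beta=U^\beta_\mu+\rho^\beta_\mu,\qquad\text{where}\quad
\rho^\beta_\mu=K_jh^\beta_{\mu j}+(U_\mu\cdot\nabla)\phi^\beta .
\]
Let $\phi^\beta_i$ be the scalar components of $\phi^\beta$. The product rule
gives
\[
L\big(\phi^\beta_i\,\partial_iU^\gamma\big)
=A^\mu(U^\beta_\mu\cdot\nabla)U^\gamma
+A^\mu(\rho^\beta_\mu\cdot\nabla)U^\gamma
+\phi^\beta_i\,L\partial_iU^\gamma .
\]
The first terms on the right sum to $N^\alpha$. Adding \eqref{EqL}, we obtain
\eqref{EqW} with
\begin{equation}\label{R}
R^\alpha=\psum\Big[A^\mu(\rho^\beta_\mu\cdot\nabla)U^\gamma
+\phi^\beta_i\,L\partial_iU^\gamma\Big].
\end{equation}

{\bf The estimates.} By \eqref{K1}, $\|\nabla\phi^\beta\|\lesssim\E$. If $\beta$
is short, then \eqref{dphi}, \eqref{Q3} and $m\lesssim\E\leq1$ give
$\|\partial_\mu\phi^\beta\|_\infty\lesssim m$. So $\rho^\beta$ obeys the same
bounds as $Kh^\beta$ in \eqref{Q1} and \eqref{Q3}. With Lemma \ref{Decay} we
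get
\begin{align*}
\|U^\beta\|&\leq\E,&
\|\rho^\beta\|+\|LU^\beta\|&\lesssim\jt^{-1}\E^2
&&\text{if }|\beta|\leq k,\\
\|U^\beta\|_\infty&\lesssim\jt^{-1}\E,&
\|\rho^\beta\|_\infty+\|LU^\beta\|_\infty&\lesssim\jt^{-4/3}\E^2
&&\text{if $\beta$ is short}.
\end{align*}
In each term of $\sum'$, the word $\beta$ and the word of $\partial_iU^\gamma$
have length at most $k$, and one of them is short. We always use the
$L^\infty$ bound for the short one. This gives at once
\[
\big\||\rho^\beta||\nabla U^\gamma|\big\|\lesssim\jt^{-4/3}\E^3 .
\]
Next apply \eqref{K2} with $f=U^\beta_j$, and with $g=\partial_iU^\gamma$ or
$g=L\partial_iU^\gamma$:
\begin{align*}
\|\phi^\beta_i\,\partial_iU^\gamma\|
&\lesssim(\E^2)^{2/3}\big(\jt^{-1}\E^2\big)^{1/3}=\jt^{-1/3}\E^2,\\
\|\phi^\beta_i\,L\partial_iU^\gamma\|
&\lesssim\big(\jt^{-1}\E^3\big)^{2/3}\big(\jt^{-4/3}\E^3\big)^{1/3}
=\jt^{-10/9}\E^3 .
\end{align*}
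This proves \eqref{BR}.

Finally, the product rule above is valid in the sense of distributions even
when $|\alpha|=k$. Indeed, $\partial_\mu\phi^\beta$ and $L\partial_iU^\gamma$
are in $L^2$, and the factor with the short word is Lipschitz in $(t,x)$.
\end{proof}

\section{Energy Estimate without a Ghost Weight}

We now prove Theorem \ref{Main}. Let $M=2C_0$, with $C_0$ from Lemma
\ref{Local}, and take $\epsilon_0\leq1$ with $M\epsilon_0\leq\delta$. Then
$\E(0)\leq M\epsilon/2$. Suppose that $\E\leq M\epsilon$ on an interval
$[0,T]\subset[0,T^*)$, and set
\[
\widetilde E_k=\sum_{|\alpha|\leq k}\|W^\alpha\|^2 .
\]
By \eqref{BR}, on this interval $\|W^\alpha\|\lesssim\E$ and
\begin{equation}\label{Compare}
|\widetilde E_k-E_k|\lesssim\jt^{-1/3}\E^3 .
\end{equation}

By \eqref{EqW}, \eqref{BR} and \eqref{Q1}, Lemma \ref{EnergyId} applies to
$W^\alpha$. Since $\nabla p^\alpha$ is orthogonal in $L^2$ to the
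divergence-free field $U^\alpha_0$, we find
\[
\frac12\frac{d}{dt}\|W^\alpha\|^2
=\int R^\alpha\cdot W^\alpha\,dx-\int\nabla p^\alpha\cdot B^\alpha_0\,dx .
\]
Here $\|\nabla p^\alpha\|\lesssim\jt^{-1}\E^2$ by \eqref{Q1} and Lemma
\ref{Decay}. So \eqref{BR} yields
\begin{equation}\label{Quartic}
|\widetilde E_k'|\lesssim\big(\jt^{-10/9}+\jt^{-4/3}\big)\E^4 .
\end{equation}
The factor in parentheses is integrable on $[0,\infty)$. Integrating and using
\eqref{Compare}, we obtain on $[0,T]$
\[
E_k(t)\leq E_k(0)+C(M\epsilon)^3
\leq\Big(\frac14+CM\epsilon_0\Big)(M\epsilon)^2\leq\frac12(M\epsilon)^2,
\]
provided that $\epsilon_0$ is small, depending only on $k$. By continuity,
$\E\leq M\epsilon$ on all of $[0,T^*)$. Lemma \ref{Local} then gives
$T^*=\infty$, as well as uniqueness. This proves Theorem \ref{Main}. \qed

\begin{rem}
By \eqref{Compare} and \eqref{Quartic}, $E_k(t)=E_k(0)+O(\epsilon^3)$ uniformly
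in $t$, and $E_k(t)$ has a limit as $t\to\infty$.
\end{rem}

\appendix
\section{Local Theory}

We prove Lemma \ref{Local}, starting from the following result
\cite[Section 2]{AK}. If $k>5/2$ and $U(0)\in H^k$ satisfies \eqref{Div}, then
\eqref{System}--\eqref{Div} has a unique maximal solution
$U\in C([0,T^*);H^k)$. The constraint \eqref{Curl} persists if it holds
initially, and $\|U(t)\|_{H^k}$ is unbounded if $T^*<\infty$.

Since $S_0=S-t\partial_t$, it remains to show that
\begin{equation}\label{Reg}
U^\alpha\in C([0,T^*);L^2),\qquad
\|U^\alpha(0)\|\lesssim\|U(0)\|_{H^k_\Lambda},\qquad|\alpha|\leq k .
\end{equation}
Equation \eqref{EqL} and the $L^2$ bounds of Lemma \ref{Quadratic} for a given
word involve only its subwords and their spatial derivatives, up to length $k$,
if the $L^\infty$ norms are estimated by $H^2\subset L^\infty$. They may
therefore be used in the induction below.

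Let $\mathcal A_n$ be the set of words of length at most $k$ with no letter
$\partial_t$ and at most $n$ letters among $\wO,S$. The quoted result gives
\eqref{Reg} on $\mathcal A_0$. Assume \eqref{Reg} on $\mathcal A_n$, fix
$T<T^*$, and let $Z$ be one of $\wO_i,S$. For small $s>0$, the rotated or
rescaled function $\hat U=e^{sZ}U$ is a solution on $[0,T]$ with the same
regularity as $U$. Put $w=(\hat U-U)/s$. For $\alpha\in\mathcal A_n$ with
$|\alpha|\leq k-1$, subtracting the two equations \eqref{EqL} gives
\[
Lw^\alpha+(\nabla\pi^\alpha,0)
=-\sum A^\mu(w^\beta_\mu\cdot\nabla)\hat U^\gamma
-\psum A^\mu(U^\beta_\mu\cdot\nabla)w^\gamma,
\]
where $\pi^\alpha=(\hat p^\alpha-p^\alpha)/s$.

Let $y$ be the sum of $\|w^\alpha\|^2$ over these $\alpha$. In each product on
the right one word is short, so the right side has $L^2$ norm at most
$C_{U,T}\,y^{1/2}$, uniformly in $s$. The pressure term is orthogonal to
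$w^\alpha$, and $y^{1/2}(0)\lesssim\|U(0)\|_{H^k_\Lambda}$. By Lemma
\ref{EnergyId} and Gronwall's inequality, $y$ is bounded on $[0,T]$ uniformly
in $s$. Letting $s\to0$ gives $\Gamma^\alpha ZU\in L^\infty([0,T];L^2)$.

The commutator of any $\Gamma$ with a spatial derivative is a combination of
spatial derivatives. Hence $U^\alpha\in L^\infty([0,T];L^2)$ for all
$\alpha\in\mathcal A_{n+1}$. Then $LU^\alpha\in L^\infty([0,T];L^2)$ as in
\eqref{Q1}, and Lemma \ref{EnergyId} gives continuity in time. At $t=0$ we have
$U^\alpha(0)=\Lambda^\alpha U(0)$, with $S$ replaced by $S_0$. This proves
\eqref{Reg} for all words without $\partial_t$.

For the remaining words we use induction on the number of letters
$\partial_t$. As $[\Gamma,\partial_t]$ is a multiple of $\partial_t$, it
suffices to treat $\partial_tU^\alpha$ with $|\alpha|\leq k-1$. Equations
\eqref{EqL} and \eqref{Eqp} express it as $-A^j\partial_jU^\alpha$ plus
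bilinear terms. As in \eqref{Q2}, these are bounded in $L^2$ by products of
norms of words with fewer letters $\partial_t$. Since
$\|U(0)\|_{H^k_\Lambda}\leq1$, both claims in \eqref{Reg} follow. \qed

\end{document}
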